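# Gårding's inequality and bifurcations for quasi-linear elliptic systems: a proof without splitting theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of G. Lu's main theorems on bifurcation for higher order quasi-linear elliptic systems under dilation of the domain, and of their counterparts for eigenvalue problems. The nonlinear part of the argument consists of a Lipschitz reduction, a dimension count and a gradient flow in Euclidean space. Several hypotheses of the original theorems turn out to be unnecessary.

*2020 Mathematics Subject Classification:* 35B32, 58E07, 35J35.

## 1. Introduction

In [7] Lu studied bifurcation for the Euler equations of functionals $\int_\Omega F(x,u,\dots,D^mu)\,dx$. Such functionals are in general not $C^2$ on $W^{m,2}$, so the classical theorem of Rabinowitz [12] does not apply. The results designated there as main results are Theorems 5.6, 5.9 and 5.10. They extend work of Portaluri and Waterstraat [11] by identifying the bifurcation points of the Dirichlet problem on the dilated domains $t\Omega$ with the conjugate points.

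The proofs in [7] rest on the splitting theorems of [6], the stability of critical groups, three technical appendices, Smale's index theorem [13] and a theorem of Ioffe and Schwartzman [5]. The later treatment [8] retains the splitting theorems and uses Morse theory and the mountain pass theorem in finite dimensions.

We use none of these. Our starting point is that the Hessian is strongly continuous and satisfies a uniform Gårding inequality, and that these two properties suffice. Apart from textbook analysis, we quote only the non-contractibility of spheres and two classical linear results: $W^{k,p}$-regularity, for the statements in $W^{k,p}$, and unique continuation, for scalar second order equations.

Section 2 contains the abstract hypotheses and two lemmas, and Section 3 the abstract bifurcation theorem. Section 4 verifies the hypotheses for integral functionals and recovers the eigenvalue results [7, Theorems 3.2, 3.3, 4.6, 4.7]. Section 5 proves the three main results together, as Theorem 5.1. Their statements need care at the endpoint $t=1$ and in the assumptions on $\partial\Omega$; see Remarks 5.2 and 5.4. Appendix A proves a standard fact about compositions. We do not treat the equivariant results of [7], and we bypass its Theorem 3.10 on critical groups.

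## 2. Abstract hypotheses and two lemmas

Let $H$ be a real Hilbert space and $\mathscr L_s(H)$ its space of bounded symmetric operators. For $A\in\mathscr L_s(H)$ write $A[v]=(Av,v)$.

**Hypothesis 2.1.** Let $X\subset H$ be a continuously embedded Banach space, $\mathcal U\subset X$ an open ball about $0$, $\Lambda$ an interval and $\lambda^*\in\Lambda$. For $\lambda\in\Lambda$ we are given maps $f_\lambda:\mathcal U\to\mathbb R$, $G_\lambda:\mathcal U\to H$ and $B_\lambda:\mathcal U\to\mathscr L_s(H)$ with $f_\lambda(0)=0$, $G_\lambda(0)=0$ and

$$
\begin{aligned}
f_\lambda(u)-f_\lambda(v)&=\int_0^1\big(G_\lambda(v+s(u-v)),u-v\big)\,ds,\\
G_\lambda(u)-G_\lambda(v)&=B_\lambda(u,v)(u-v),\qquad B_\lambda(u,v):=\int_0^1B_\lambda(v+s(u-v))\,ds,
\end{aligned}\tag{2.1}
$$

the last integral being taken in the strong sense. Moreover:

* (a) $\|B_\lambda(u)\|\le M$, and $(\lambda,u)\mapsto B_\lambda(u)v\in H$ is continuous for each $v\in H$.
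* (b) $B_\lambda(u)[v]\ge c\|v\|^2-K[v]$, with a fixed $c>0$ and a fixed compact $K\in\mathscr L_s(H)$.
* (c) Either $X=H$, or else $B$ restricts to a continuous map $\Lambda\times\mathcal U\to\mathscr L(X)$ and every $v\in H$ with $B_{\lambda^*}(0)v\in X$ lies in $X$.

Taking $v=0$ in (2.1) shows that $G$ takes values in $X$ and that $f$ and $G$ are jointly continuous. In the second case of (c), $G_\lambda:\mathcal U\to X$ is $C^1$ with derivative $B_\lambda(u)|_X$.

By (b) the essential spectrum of $B_\lambda(0)$ lies in $[c,\infty)$. In the spectral decomposition $H=H_\lambda^-\oplus H_\lambda^0\oplus H_\lambda^+$, the *Morse index* $\mu_\lambda=\dim H^-_\lambda$ and the *nullity* $\nu_\lambda=\dim H^0_\lambda$ are therefore finite, and $B_\lambda(0)$ is invertible on $H_\lambda^-\oplus H_\lambda^+$.

**Lemma 2.2.** *For each $\lambda_0\in\Lambda$ there is $a>0$ such that, for $(\lambda,u)$ near $(\lambda_0,0)$,*

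$$\pm B_\lambda(u)[v]\ge a\|v\|^2\qquad\forall v\in H^\pm_{\lambda_0}.\tag{2.2}$$

*Consequently, for $\lambda$ near $\lambda_0$,*

$$\mu_{\lambda_0}\le\mu_\lambda\le\mu_\lambda+\nu_\lambda\le\mu_{\lambda_0}+\nu_{\lambda_0}.\tag{2.3}$$

*Proof.* On the finite-dimensional space $H^-_{\lambda_0}$, (2.2) follows from (a). If it fails on $H^+_{\lambda_0}$, there are $(\lambda_i,u_i)\to(\lambda_0,0)$ and unit vectors $v_i\rightharpoonup v$ in $H^+_{\lambda_0}$ such that $A_i=B_{\lambda_i}(u_i)$ satisfies $\limsup A_i[v_i]\le0$. By (a) and (b),

$$A_i[v_i]=A_i[v_i-v]+(A_iv,2v_i-v)\ge c\|v_i-v\|^2+B_{\lambda_0}(0)[v]+o(1).$$

Hence $v_i\to v$ and $v=0$, a contradiction. Comparing dimensions in (2.2) with $u=0$ gives (2.3). ∎

In the next lemma $D_r$ is the closed ball of radius $r$ about $0$ in a Euclidean space $Z\ne\{0\}$.

**Lemma 2.3.** *Let $g_\lambda$, $|\lambda|<\varepsilon$, be $C^1$ functions near $D_{3r}$ with $g_\lambda(0)=0$ and $\nabla g_\lambda(0)=0$. Let $\nabla g_\lambda(z)$ be jointly continuous and Lipschitz in $z$. Suppose that $0$ is the only critical point of $g_0$ in $D_{3r}$, and that for each $\lambda\ne0$*

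$$\lambda\,(\nabla g_\lambda(z),z)<0\quad\text{for all sufficiently small }z\neq0.\tag{2.4}$$

*Then either $g_\lambda$ has a nonzero critical point in $D_{3r}$ for all small $\lambda\neq0$, or it has at least two for all small $\lambda\ne0$ of one sign.*

*Proof.* We use the flow of $\dot z=-\nabla g_\lambda(z)$. The limit points of a forward orbit that stays in $D_{3r}$ are critical.

Suppose the first assertion fails. Then there are nonzero $\lambda_i\to0$ such that $0$ is the only critical point of $g_{\lambda_i}$ in $D_{3r}$. The family $-g_{-\lambda}$ satisfies the same hypotheses, so we may assume $\lambda_i<0$.

**Step 1** (*$g_0$ has a local minimum at $0$*). Choose $\delta>0$, and then $\rho\in(0,r)$, so that for all large $i$

$$|\nabla g_{\lambda_i}|\ge\delta\ \text{ on }\{r\le|z|\le2r\},\qquad g_{\lambda_i}<\delta r\ \text{ on }D_\rho .$$

Let $E_i$ be the set of points of $D_\rho$ whose forward orbits for $g_{\lambda_i}$ stay in the interior of $D_{3r}$ and tend to $0$. By (2.4), small balls about $0$ are positively invariant, so they lie in $E_i$. Continuous dependence on initial data then shows that $E_i$ is open in $D_\rho$.

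Along an orbit starting in $E_i$ we have $0\le g_{\lambda_i}<\delta r$. Crossing the annulus would lower $g_{\lambda_i}$ by $\int|\nabla g_{\lambda_i}|\,|\dot z|\ge\delta r$, so the orbit stays in $D_{2r}$. By continuous dependence, so does the orbit of any point of $\overline{E_i}$. That orbit must tend to the only critical point, $0$. Thus $E_i$ is also closed, and $E_i=D_\rho$.

It follows that $g_{\lambda_i}\ge0$ on $D_\rho$, and so $g_0\ge0$ there. A zero of $g_0$ on $\partial D_{\rho/2}$ would be a critical point. Hence $g_\lambda>0$ on $\partial D_{\rho/2}$ for all small $\lambda$.

**Step 2** (*Two critical points for small $\lambda>0$*). By (2.4), $g_\lambda<0$ on a small sphere $S\subset D_{\rho/2}$ about $0$. The compact set

$$C=\{z\in D_{\rho/2}: g_\lambda(z)\le\max\nolimits_S g_\lambda\}$$

misses $0$ and $\partial D_{\rho/2}$, and is positively invariant. A minimum point $z_1$ of $g_\lambda|_C$ is a nonzero critical point.

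Suppose it is the only critical point in $C$. For small $\eta>0$, the set $\{z\in C:g_\lambda(z)<g_\lambda(z_1)+\eta\}$ lies in the ball $\{|z-z_1|<|z_1|\}$. On the rest of $C$, $|\nabla g_\lambda|$ has a positive lower bound. So the flow carries all of $C$ into this ball in finite time. Thus $S$ can be contracted to a point in $Z\setminus\{0\}$, which is impossible, also when $\dim Z=1$. ∎

**Remark 2.4.** The conclusion of Lemma 2.3 is known in greater generality [12, 5, 3, 8], and the division into cases is the usual one. Step 1 is a version of Bobylev's deformation principle for minima [2] and of the potential well argument of [5]. Step 2 is in the spirit of attractor bifurcation [9], and replaces the minimax or Morse-theoretic arguments of the papers cited. A compactness argument similar to that of Lemma 2.2 appears, under more assumptions, in [6, Theorem 3.1].

## 3. Bifurcations for potential operators with a Gårding inequality

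We call $(\lambda^*,0)$ a *bifurcation point* if each of its neighborhoods in $\Lambda\times X$ contains a solution of $G_\lambda(u)=0$ with $u\ne0$. We say that the *Rabinowitz alternative* holds there if at least one of the following occurs:

* (i) $0$ is not an isolated zero of $G_{\lambda^*}$ in $X$;
* (ii) for every $\lambda\ne\lambda^*$ near $\lambda^*$, $G_\lambda$ has a nontrivial zero, tending to $0$ in $X$ as $\lambda\to\lambda^*$;
* (iii) for every $\lambda\neq\lambda^*$ in a one-sided neighborhood of $\lambda^*$, $G_\lambda$ has two nontrivial zeros, tending to $0$ in $X$ as $\lambda\to\lambda^*$.

Each of these implies bifurcation.

**Theorem 3.1.** *Assume Hypothesis 2.1, and put $\mu=\mu_{\lambda^*}$, $\nu=\nu_{\lambda^*}$.*

(I) *If $\nu=0$, then $(\lambda^*,0)$ is not a bifurcation point.*

(II) *Let $\nu>0$ and let $\lambda^*$ be interior to $\Lambda$. Suppose that for $\lambda\ne\lambda^*$ near $\lambda^*$ we have $\nu_\lambda=0$, with $\mu_\lambda=\mu$ on one side of $\lambda^*$ and $\mu_\lambda=\mu+\nu$ on the other. Then the Rabinowitz alternative holds at $(\lambda^*,0)$.*

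*Proof.* Put $Z=H^0_{\lambda^*}$, $H^\pm=H^\pm_{\lambda^*}$ and $W=H^-\oplus H^+$. Let $P^\pm$ be the orthogonal projections onto $H^\pm$.

**Step 1** (*Reduce to $Z$*). We claim that for $(\lambda,z)\in\Lambda\times Z$ near $(\lambda^*,0)$ there is exactly one $w=w_\lambda(z)$ in a fixed small ball of $W\cap X$ with

$$G_\lambda(z+w)\in Z,\tag{3.1}$$

and that $w_\lambda(z)$ is jointly continuous and Lipschitz in $z$.

Let $X=H$. Then (3.1) says that $T(w):=(P^+-P^-)G_\lambda(z+w)$ vanishes. For small $w,w'\in W$ put $h=w-w'$ and $A=B_\lambda(z+w,z+w')$. Since $A$ is symmetric, (2.1) and (2.2) give

$$(T(w)-T(w'),h)=A[P^+h]-A[P^-h]\ge a\|h\|^2,\qquad\|T(w)-T(w')\|\le M\|h\|,$$

where we may take $a<M$. Hence $w\mapsto w-aM^{-2}T(w)$ is a contraction with constant $(1-a^2/M^2)^{1/2}$ on a small closed ball of $W$. As $\|T(0)\|\le M\|z\|$, it maps this ball into itself when $z$ is small. It is continuous in $(\lambda,z)$ and Lipschitz in $z$, so the same holds for its fixed point.

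In the second case of (c) we have $Z\subset X$, so $P^++P^-$ is bounded on $X$. Also $B_{\lambda^*}(0)$ is a bounded bijection of $W\cap X$. The claim then follows from the implicit function theorem.

By uniqueness $w_\lambda(0)=0$. When $Z=\{0\}$ this proves (I).

For (II) put $u_\lambda(z)=z+w_\lambda(z)$ and $g_\lambda=f_\lambda\circ u_\lambda$. The map $w_\lambda$ is Lipschitz, and its increments are orthogonal to $G_\lambda(u_\lambda(z))$. So (2.1) gives

$$g_\lambda(z+h)-g_\lambda(z)=(G_\lambda(u_\lambda(z)),h)+o(\|h\|).$$

Thus $\nabla g_\lambda=G_\lambda\circ u_\lambda$, which is jointly continuous and Lipschitz in $z$. The small zeros of $G_\lambda$ correspond bijectively to the small critical points of $g_\lambda$.

**Step 2** (*Determine the sign of $(\nabla g_\lambda(z),z)$*). Fix $\lambda\ne\lambda^*$ near $\lambda^*$. For small $z\ne0$ put $u=u_\lambda(z)\notin W$ and $A=B_\lambda(u,0)$. By Lemma 2.2, applied at $\lambda^*$ and at $\lambda$, the operator $A$ is positive definite on $H^+$ and on $H^+_\lambda$, and negative definite on $H^-$ and on $H_\lambda^-$. Since $Au=\nabla g_\lambda(z)\in Z$,

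$$A[u]=(\nabla g_\lambda(z),z),\qquad A[h+su]=A[h]+s^2A[u]\quad(h\in W,\ s\in\mathbb R).$$

Let $\mu_\lambda=\mu$. If $A[u]\le0$, then $A\le0$ on $H^-\oplus\mathbb Ru$. This space has dimension $\mu+1$, so it meets $H_\lambda^+$, of codimension $\mu$, nontrivially. This contradiction shows that $(\nabla g_\lambda(z),z)>0$.

Let $\mu_\lambda=\mu+\nu$. If $A[u]\ge0$, then $A\ge0$ on $H^+\oplus\mathbb Ru$. This space has codimension $\mu+\nu-1$, so it meets $H_\lambda^-$ nontrivially. This contradiction shows that $(\nabla g_\lambda(z),z)<0$.

**Step 3** (*Conclude*). By Step 2, (2.4) holds for one of the parameters $\pm(\lambda-\lambda^*)$. If (i) fails, $0$ is the only critical point of $g_{\lambda^*}$ in some ball $D_{3r}$. By compactness, all critical points of $g_\lambda$ in $D_{3r}$ tend to $0$ as $\lambda\to\lambda^*$. Lemma 2.3 now gives (ii) or (iii). ∎

**Remark 3.2.** Step 1 is a local form of the saddle point reduction [1], carried out by Zarantonello's iteration [14]. Step 2 takes the place of the splitting and shifting theorems in [6]. It needs no derivative of $w_\lambda$ and no second derivative of $g_\lambda$.

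## 4. Bifurcations for quasi-linear elliptic systems with or without growth conditions

Let $\Omega\subset\mathbb R^n$ be a bounded domain, and let $H$ be a closed subspace of $W^{m,2}(\Omega,\mathbb R^N)$ with the induced inner product. Write $ju=(D^\alpha u)_{|\alpha|\le m}$, and let $\xi=(\xi_\alpha)$, $\xi_\alpha\in\mathbb R^N$, be the corresponding variable. For an integrand $F(x,\xi;\lambda)$, let $F_\alpha$ be the vector $\partial F/\partial\xi_\alpha$ and $F_{\alpha\beta}$ the matrix $\partial F_\alpha/\partial\xi_\beta$. The ellipticity condition is

$$\sum_{|\alpha|=|\beta|=m}F_{\alpha\beta}(x,\xi;\lambda)\eta_\beta\cdot\eta_\alpha\ge c_0\sum_{|\alpha|=m}|\eta_\alpha|^2\quad\forall\eta,\qquad c_0>0.\tag{4.1}$$

Define the Sobolev exponents by $p_\alpha=\infty$ if $|\alpha|<m-n/2$, by any choice $p_\alpha\in(2,\infty)$ if $|\alpha|=m-n/2$, and by $p_\alpha=2n/(n-2(m-|\alpha|))$ otherwise. Let $p'_\alpha$ be the conjugate exponents, and put

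$$\xi_\circ=(\xi_\alpha)_{p_\alpha=\infty},\qquad\omega(\xi)=1+\sum_{p_\gamma<\infty}|\xi_\gamma|^{p_\gamma},\qquad\theta_{\alpha\beta}=1-\frac1{p_\alpha}-\frac1{p_\beta}.$$

Then $0\le\theta_{\alpha\beta}\le1$, and $\theta_{\alpha\beta}=0$ only if $|\alpha|=|\beta|=m$.

**Hypothesis 4.1** (with growth conditions). Let $X=H$. Either $H=W_0^{m,2}$ and $u_0=0$, or the Sobolev and Rellich embeddings hold on $\Omega$ and $u_0\in W^{m,2}$. The integrand $F$ is measurable in $x$. For almost every $x$ it is $C^2$ in $\xi$, with $F_{\alpha\beta}$ continuous in $(\xi,\lambda)$. Further, $F(\cdot,0;\lambda)\in L^1$, $F_\alpha(\cdot,0;\lambda)\in L^{p_\alpha'}$, (4.1) holds throughout, and for some nondecreasing function $\mathfrak g$,

$$|F_{\alpha\beta}(x,\xi;\lambda)|\le\mathfrak g(|\xi_\circ|)\,\omega(\xi)^{\theta_{\alpha\beta}}.$$

This is implied by Hypothesis $\mathfrak F_{2,N,m,n}$ of [7], whose exponents are at most $\theta_{\alpha\beta}$. It is also implied by the controllable growth conditions used there, under which all $F_{\alpha\beta}$ are bounded.

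**Hypothesis 4.2** (without growth conditions). Let $2\le p<\infty$, let $k$ be an integer with $l:=k-m>n/p$, and let $\partial\Omega$ be $C^{k-1,1}$. Let $H=W^{m,2}_0$, $X=W^{k,p}\cap H$ and $u_0\in C^k(\overline\Omega,\mathbb R^N)$. The integrand $F$ is $C^{l+2}$ in all variables, for $x\in\overline\Omega$, and (4.1) holds at the points $(x,ju_0(x);\lambda^*)$.

Under either hypothesis we define

$$f_\lambda(u)=\int_\Omega\big[F(x,j(u_0+u);\lambda)-F(x,ju_0;\lambda)\big]dx,$$

$$(G_\lambda(u),\varphi)=\sum_\alpha\int_\Omega F_\alpha\cdot D^\alpha\varphi\,dx,\qquad(B_\lambda(u)v,\varphi)=\sum_{\alpha,\beta}\int_\Omega F_{\alpha\beta}D^\beta v\cdot D^\alpha\varphi\,dx,$$

with $F_\alpha$ and $F_{\alpha\beta}$ evaluated at $(x,j(u_0+u);\lambda)$. Thus $G_\lambda(u)=0$ says that $u_0+u$ is a weak solution of the Euler equation.

For Hypothesis 4.2 we need linear regularity in the following form [10, Theorem 6.4.8].

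> **(LR)** Let $\Omega,k,l,p$ be as in Hypothesis 4.2. Let the matrices $a_{\alpha\beta}\in C^l(\overline\Omega)$ satisfy (4.1), and let $h_\alpha\in W^{l,p}$. If $v\in W_0^{m,2}$ satisfies $\sum\int a_{\alpha\beta}D^\beta v\cdot D^\alpha\varphi=\sum\int h_\alpha\cdot D^\alpha\varphi$ for all $\varphi\in W^{m,2}_0$, then $v\in W^{k,p}$.

**Proposition 4.3.** *Assume Hypothesis 4.1 or 4.2, and $G_\lambda(0)=0$ for all $\lambda$. Then Hypothesis 2.1 holds on a neighborhood of $(\lambda^*,0)$ in $\Lambda\times X$.*

*Proof.* **Case 1** (*Hypothesis 4.1*). By the Sobolev embeddings, $u\mapsto\omega_u:=\omega(j(u_0+u))$ is a bounded continuous map from the unit ball of $H$ to $L^1$, and on this ball $|F_{\alpha\beta}|\le C\omega_u^{\theta}$, where $\theta=\theta_{\alpha\beta}$. For $0\le h\in L^1$, Hölder's inequality gives

$$\|h^\theta D^\beta v\|_{p'_\alpha}\le C\|h\|_1^\theta\|v\|,\qquad\int_\Omega h^\theta|D^\beta v||D^\alpha\varphi|\le C\|h\|_1^\theta\|v\|\|\varphi\|.\tag{4.2}$$

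So $B$ is uniformly bounded. Integrating along segments in $\xi$ and using Fubini's theorem, we find that $G$ and $f$ are well defined and satisfy (2.1).

Let $(\lambda_i,u_i)\to(\lambda,u)$. Every subsequence has a further subsequence along which $ju_i\to ju$ almost everywhere and $\omega_{u_i}\le h$ for some $h\in L^1$. By (4.2) and dominated convergence, $F_{\alpha\beta}D^\beta v$ then converges in $L^{p_\alpha'}$ to its value at $(\lambda,u)$. This proves (a).

If $|\alpha|+|\beta|<2m$, then $0<\theta\le1$, so $\omega_u^\theta\le R^\theta+(\omega_u-R)_+^\theta$ for $R>0$. The norm $\|(\omega_u-R)_+\|_1$ is as small as we like when $R$ is large and $u$ is near $0$. Given $\varepsilon>0$, (4.1) and (4.2) therefore yield, for $u$ near $0$,

$$B_\lambda(u)[v]\ge c_0\big(\|v\|^2-\|v\|^2_{m-1,2}\big)-\varepsilon\|v\|^2-C_\varepsilon\|v\|\|v\|_{m-1,2}.$$

Young's inequality and Rellich's theorem give (b).

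**Case 2** (*Hypothesis 4.2*). By Lemma A.1, the coefficients $a_{\alpha\beta}=F_{\alpha\beta}(\cdot,j(u_0+u);\lambda)$ depend continuously on $(\lambda,u)\in\Lambda\times X$ as elements of the Banach algebra $W^{l,p}\subset C(\overline\Omega)$. Near $(\lambda^*,0)$ they are thus uniformly bounded and uniformly elliptic. This gives (2.1), (a) and (b).

For $h=(h_\alpha)$ in $W^{l,p}$, define $\mathcal Rh\in H$ by $(\mathcal Rh,\varphi)=\sum\int h_\alpha\cdot D^\alpha\varphi$. By (LR) and the closed graph theorem, $\mathcal R$ is a bounded operator into $X$. Since $B_\lambda(u)v=\mathcal R\big((\sum_\beta a_{\alpha\beta}D^\beta v)_\alpha\big)$ for $v\in X$, the map $B$ is continuous into $\mathscr L(X)$. Finally, if $B_{\lambda^*}(0)v=y\in X$, then (LR) with $h_\alpha=D^\alpha y$ gives $v\in X$. This proves (c). ∎

The next result contains [7, Theorems 3.2, 3.3, 4.6, 4.7].

**Theorem 4.4.** *In Proposition 4.3 let $F$ be affine in $\lambda$, so that $B_\lambda(0)=B'-\lambda B''$, and let $\lambda^*$ be interior to $\Lambda$. If $(\lambda^*,0)$ is a bifurcation point, then $\lambda^*$ is an eigenvalue of $B'v=\lambda B''v$. Conversely, the Rabinowitz alternative holds at $(\lambda^*,0)$ if $\lambda^*$ is an isolated eigenvalue and either $B''$ is semidefinite or $B'$ is positive definite.*

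*Proof.* The first claim is Theorem 3.1(I). If $B''$ is semidefinite, the forms $B_\lambda(0)$ are monotone in $\lambda$. If $B'$ is positive definite, then $\lambda^*\neq0$ and the forms $B_\lambda(0)/|\lambda|$ are monotone near $\lambda^*$. Hence $\mu_\lambda\le\mu_{\lambda^*}$ on one side of $\lambda^*$, and $\mu_\lambda=\mu_\lambda+\nu_\lambda\ge\mu_{\lambda^*}+\nu_{\lambda^*}$ on the other. By (2.3) these are equalities, and Theorem 3.1(II) applies. ∎

## 5. Bifurcations from dilations of domains

Let $\Omega$ be a bounded domain that is star-shaped about $0$, and put $\Omega_t=t\Omega$ for $0<t\le1$. Extension by zero makes the spaces $V_t=W_0^{m,2}(\Omega_t,\mathbb R^N)$ an increasing family. Let $F(x,\xi)$ be $C^2$ in all variables, for $x\in\overline\Omega$, and suppose that $y=0$ is a weak solution of

$$\sum_{|\alpha|\le m}(-1)^{|\alpha|}D^\alpha F_\alpha(x,jy)=0\ \text{ in }\Omega_t,\qquad y\in V_t,\tag{5.1}$$

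for every $t$. We identify $y\in V_t$ with the function $u(x)=y(tx)$ on $\Omega$. The linearization at $0$ and its quadratic form are

$$Lv=\sum_{\alpha,\beta}(-1)^{|\alpha|}D^\alpha\big(F_{\alpha\beta}(x,0)D^\beta v\big),\qquad q(v)=\sum_{\alpha,\beta}\int_\Omega F_{\alpha\beta}(x,0)D^\beta v\cdot D^\alpha v\,dx.$$

Let $\mu_t$ and $\nu_t$ be the index and nullity of $q$ on $V_t$. We call $t$ *conjugate* if $\nu_t>0$. Unique continuation enters in the following form.

> **(U)** If $0<t<s\le1$, no nonzero $v\in V_t$ satisfies $Lv=0$ weakly in $\Omega_s$.

**Theorem 5.1.** *Assume (U), and let $F$ satisfy Hypothesis 4.1 or 4.2 with $H=W^{m,2}_0(\Omega,\mathbb R^N)$ and $u_0=0$. Then:*

1. *There are only finitely many conjugate points in $(0,1]$.*
2. *If $(t^*,0)\in(0,1]\times X$ is a bifurcation point of (5.1), then $t^*$ is conjugate.*
3. *If $t^*<1$ is conjugate, then $(t^*,0)$ is a bifurcation point, and the Rabinowitz alternative holds there.*

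*Proof.* **Step 1** (*Rescale*). In terms of $u$, (5.1) is the Euler equation on $\Omega$ of the integrand

$$\mathbf F(x,\xi;t)=t^nF\big(tx,(t^{-|\gamma|}\xi_\gamma)_\gamma\big),\qquad\text{with}\quad\mathbf F_{\alpha\beta}=t^{n-|\alpha|-|\beta|}F_{\alpha\beta}\big(tx,(t^{-|\gamma|}\xi_\gamma)_\gamma\big).$$

On any interval $[\varepsilon,1]$ these powers of $t$ lie between two positive constants, so $\mathbf F$ satisfies the same hypothesis as $F$. Proposition 4.3 therefore applies at each $t^*\in(0,1]$, and $B_t(0)[u]=q(y)$. In particular $\mu_t$ and $\nu_t$ are finite, and assertion 2 is Theorem 3.1(I).

**Step 2** (*Compare the indices*). As in [13], the inclusion of domains gives

$$\mu_t+\nu_t\le\mu_s\qquad(t<s).\tag{5.2}$$

Indeed, $q\le0$ on a subspace $E\subset V_t$ of dimension $\mu_t+\nu_t$. On the other hand, $V_s$ has a subspace $E'$ of codimension $\mu_s$ on which $q\ge0$, with equality only for solutions of $Lv=0$ in $\Omega_s$. By (U), $E\cap E'=\{0\}$, which proves (5.2). Thus there are at most $\mu_1$ conjugate points in $(0,1)$, and assertion 1 follows.

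**Step 3** (*Prove assertion 3*). For $t$ near $t^*$, (2.3) and (5.2) give

$$\begin{aligned}\mu_{t^*}&\le\mu_t\le\mu_t+\nu_t\le\mu_{t^*}&&\text{if }t<t^*,\\ \mu_{t^*}+\nu_{t^*}&\le\mu_t\le\mu_t+\nu_t\le\mu_{t^*}+\nu_{t^*}&&\text{if }t>t^*.\end{aligned}$$

These are the hypotheses of Theorem 3.1(II). ∎

**Remark 5.2** (on condition (U)). If $v$ violates (U), then every point of $[t,s]$ is conjugate. So (U) is necessary for assertion 1, and no weaker assumption is possible. It holds in each of the situations in which [7] invokes an index theorem.

(a) *Unique continuation.* Suppose that a solution of $Lv=0$ in any $\Omega_s$ is zero once it vanishes on a nonempty open subset. Then (U) holds, because $\Omega_s\setminus\overline{\Omega}_t\ne\emptyset$.

(b) *No compactly supported solutions.* Suppose that the dilations are contracting, meaning $\overline\Omega_t\subset\Omega$ for $t<1$, and that $L$ has smooth coefficients and no nonzero solution in $C_c^\infty(\Omega,\mathbb R^N)$. A solution $v$ as in (U) has compact support in $\Omega_s$. It therefore solves $Lv=0$ in $\Omega$ and is smooth by interior regularity, so $v=0$.

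(c) *The case $m=N=1$, $F\in C^3$.* Here $L$ has $C^1$ coefficients, so weak solutions lie in $W^{2,2}_{\rm loc}$. For a real second order elliptic operator with Lipschitz leading coefficients and bounded lower order coefficients, such a solution on a connected open set is zero once it vanishes on a nonempty open subset [4, Theorem 17.2.6]. Hence (a) applies.

In [7] the conditions in (a) and (b) are worded for solutions on all of $\Omega$. For contracting dilations, (b) covers both as worded. If $\partial\Omega$ contains radial segments, we understand unique continuation in the usual local sense of (a).

**Remark 5.3** (comparison with [7]). With Hypothesis 4.1, Theorem 5.1 gives [7, Theorems 5.6 and 5.9]. It needs neither smoothness of $\partial\Omega$ nor the growth condition on $\partial_xF_\alpha$ imposed there, and it adds the Rabinowitz alternative to their conclusions. With Hypothesis 4.2 it gives [7, Theorem 5.10], with $F\in C^{k-m+2}$ in place of $C^{k-m+7}$.

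**Remark 5.4** (two necessary corrections). The statements in [7] include two cases that we have left out, because they are false.

(a) *The endpoint $t^*=1$ in assertion 3.* Let $\Omega$ be a ball with first Dirichlet eigenvalue $\lambda_1$, and take

$$F=\tfrac12|\nabla y|^2+\tfrac12y^2-(\lambda_1+1)(1-\cos y).$$

This satisfies the hypotheses of all three theorems, and $L=-\Delta-\lambda_1$, so $\nu_1=1$. A nonzero solution on $\Omega_t$, $t\le1$, would satisfy

$$\int(|\nabla y|^2+y^2)=(\lambda_1+1)\int y\sin y<(\lambda_1+1)\int y^2,$$

contrary to Poincaré's inequality. So $(1,0)$ is not a bifurcation point.

(b) *Boundary regularity.* For $m=N=1$, the last sentence of [7, Theorem 5.10] allows a $C^{1,1}$ boundary for every $k$. For $k=2$ this is our hypothesis, but it does not suffice in general. Take $k=3$, $p>n$, and a star-shaped $\Omega$ that is $C^{1,1}$ but not $C^2$, with first Dirichlet eigenvalue $\lambda_1$. For $F=\frac12|\nabla y|^2-2\lambda_1y^2$ the point $t^*=1/2$ is conjugate. The only nontrivial solutions $u$ with $t$ near $t^*$ are multiples of the first eigenfunction $\phi$ of $\Omega$. By Hopf's lemma $\nabla\phi\neq0$ on $\partial\Omega$, so $\phi\in W^{3,p}\subset C^2(\overline\Omega)$ would force $\partial\Omega$ to be $C^2$. Hence no bifurcation occurs at $t^*$ in $W^{3,p}$.

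## Appendix A. Continuity of composition mappings

**Lemma A.1.** *Let $\Omega$ be a bounded Lipschitz domain, $lp>n$, and $\Phi\in C^l(\overline\Omega\times\mathbb R^d\times\Lambda)$. Then $(\lambda,y)\mapsto\Phi(\cdot,y(\cdot);\lambda)$ is continuous from $\Lambda\times W^{l,p}(\Omega,\mathbb R^d)$ to $W^{l,p}(\Omega)$.*

*Proof.* For smooth $y$, each derivative of the composition of order at most $l$ is a sum of terms

$$\Psi(x,y(x);\lambda)\,D^{\sigma_1}y^{i_1}\cdots D^{\sigma_r}y^{i_r},\qquad r\ge0,\quad|\sigma_j|\ge1,\quad\textstyle\sum_j|\sigma_j|\le l,$$

with $\Psi$ continuous. The first factor depends continuously on $(\lambda,y)$ in the supremum norm, because $W^{l,p}\subset C(\overline\Omega)$. Since $lp>n$, Sobolev's theorem gives $W^{l-i,p}\subset L^{lp/i}$ for $1\le i\le l$. By Hölder's inequality, the remaining product is a bounded multilinear expression from $W^{l,p}$ to $L^p$. Each term is thus continuous from $\Lambda\times W^{l,p}$ to $L^p$. By density the formula holds for all $y\in W^{l,p}$, and the lemma follows. ∎

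## References

[1] H. Amann, Saddle points and multiple solutions of differential equations, *Math. Z.* 169 (1979), 127–166.

[2] N. A. Bobylev, Deformation of functionals having a unique critical point, *Math. Notes* 34 (1983), 676–682.

[3] J.-N. Corvellec and A. Hantoute, Homotopical stability of isolated critical points of continuous functionals, *Set-Valued Anal.* 10 (2002), 143–164.

[4] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[5] A. Ioffe and E. Schwartzman, An extension of the Rabinowitz bifurcation theorem to Lipschitz potential operators in Hilbert spaces, *Proc. Amer. Math. Soc.* 125 (1997), 2725–2732.

[6] G. Lu, Parameterized splitting theorems and bifurcations for potential operators, Part I: Abstract theory, arXiv:2111.08689.

[7] G. Lu, Parameterized splitting theorems and bifurcations for potential operators, Part II: Applications to quasi-linear elliptic equations and systems, arXiv:2111.06134.

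[8] G. Lu, A note on bifurcation theorems of Rabinowitz type, arXiv:2302.10045.

[9] T. Ma and S. Wang, *Bifurcation Theory and Applications*, World Scientific, 2005.

[10] C. B. Morrey, Jr., *Multiple Integrals in the Calculus of Variations*, Springer, 1966.

[11] A. Portaluri and N. Waterstraat, On bifurcation for semilinear elliptic Dirichlet problems and the Morse–Smale index theorem, arXiv:1301.1458.

[12] P. H. Rabinowitz, A bifurcation theorem for potential operators, *J. Funct. Anal.* 25 (1977), 412–424.

[13] S. Smale, On the Morse index theorem, *J. Math. Mech.* 14 (1965), 1049–1055.

[14] E. H. Zarantonello, *Solving functional equations by contractive averaging*, Technical Report 160, Mathematics Research Center, Madison, 1960.
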